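# Mode locking, hysteresis and beats in closed loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of spatially closed loop quantum cosmology (LQC) with a scalar field show either cycles of growing size (hysteresis) or quasi-periodic beats, depending sensitively on the potential. We determine analytically which occurs, for holonomy and connection quantizations and for quadratic and cosh-like potentials. With a negative cosmological constant, the outcome is fixed by a rotation number, the mean number of bounces per half oscillation of the field. For almost every mass or steepness parameter, one of two alternatives holds. Either this number is rational and almost every large universe grows exponentially in both time directions, or it is Diophantine, every solution has bounded volume, and beats occur at arbitrarily large volumes. Apart from countably many values of each remaining parameter, every rational number locks on an interval. Hysteresis then holds on an open dense set of parameters, and beats on a nowhere dense set of positive measure. Without a cosmological constant, we prove that eternal beats exist for sufficiently heavy fields or steep potentials.

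## I. Introduction

In a non-singular cyclic universe, a scalar field generally exerts different pressures during expansion and contraction. The resulting work changes the size of successive cycles [1]. Sahni and Toporensky studied this cosmological hysteresis in a brane-world model. They found numerically that cycles can grow steadily, or be modulated like acoustic beats [2]. Steady growth has been interpreted as an arrow of time without dissipation [3].

Dupuy and Singh [4] examined these phenomena in two loop quantizations of the $k=1$ model, based on holonomies [5] and on the connection operator [6]. Their simulations showed hysteresis without beats for the $\phi^2$ potential. For a cosh-like potential they showed beats, with or without a negative cosmological constant $\Lambda$. For $\Lambda<0$, small changes of the steepness switched the evolution between beats and step-like growth, and the two quantizations nearly agreed.

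Hysteresis has also been studied through approximate evaluations of the work integral [7], as a route to inflation in closed LQC [8], and in modified gravity [9]. To our knowledge, this literature gives no criterion separating growth from beats, and does not establish that either lasts forever in the models of Ref. [4]. A finite simulation cannot decide this, since apparent growth may be part of a long beat.

We give such a criterion and prove statements valid for all time. The main step is to attach a boundary at infinite volume to the phase space. On this boundary, the evolution between zeros of the field is a circle diffeomorphism. Its derivative is the inverse of the factor by which the volume grows.

Several earlier ideas are related to ours. The flat model has a two-dimensional reduced phase space, which excludes chaos [2], and its LQC phase portraits appear in Ref. [10]. Resonance of a test field in an oscillating LQC universe was studied in Ref. [11], and resonances of KAM tori in another bouncing model in Ref. [12]. The link between mode locking and exponential amplification is known for a cavity with a moving wall [13]. Invariant curves near infinity are a standard tool for bounding forced oscillators [14].

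The paper is organized as follows. Sec. II sets up the dynamics and states the results. Secs. III and IV treat $\Lambda=0$ and $\Lambda<0$. Secs. V and VI prove mode locking for the quadratic and cosh-like potentials. We conclude in Sec. VII.

## II. Effective dynamics

As in Ref. [4], we assume the effective description of LQC and omit inverse volume corrections.

### A. Holonomy and connection quantizations

Let $V=2\pi^2a^3$ and $\{\beta,V\}=4\pi G\gamma$, where $\gamma$ is the Barbero–Immirzi parameter. Let $\lambda^2$ be the area gap, $D=\lambda/a$ and $\rho_c=3/(8\pi G\gamma^2\lambda^2)$. Both constraints have the form $\rho=\rho_cF(x,D)$, with

$$
\begin{aligned}
F^{\rm hol}&=\sin^2x+(1+\gamma^2)D^2-\sin^2D, & x&=D-\lambda\beta,\\
F^{\rm con}&=(\sin x+D)^2+\gamma^2D^2, & x&=-\lambda\beta .
\end{aligned}\tag{1}
$$

Here $\rho=\frac12(d\phi/dt)^2+U(\phi)+\Lambda/8\pi G$. Define

$$\tau=\frac{3t}{\gamma\lambda},\qquad \varphi=\sqrt{12\pi G}\,\phi,\qquad \ell=-\frac{\gamma^2\lambda^2\Lambda}{3},\qquad u=\frac{U}{\rho_c}.$$

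The two potentials belong to one analytic family,

$$u=w(\mu\varphi)^2,\qquad w(\chi)=\epsilon^{-1}\sinh\epsilon\chi .$$

For $U=\frac12m^2\phi^2$ we have $\epsilon=0$ and $\mu=\gamma\lambda m/3$. For $U=m^2[\cosh(q\sqrt{8\pi G}\,\phi)-1]$ we have $\epsilon=\sqrt{\rho_c/2}/m$ and $\mu=q/(\sqrt6\,\epsilon)$. Varying $\mu$ thus tunes the mass in the first case and the steepness $q$ in the second.

A dot denotes $d/d\tau$, and $y=\dot\varphi$. The Hamiltonian is $\frac V2(y^2+u-F-\ell)\approx0$, with canonical one-form $Vy\,d\varphi-V\,dx$. It gives

$$\dot x=y^2-\tfrac16DF_D,\qquad \dot V=-\tfrac12VF_x,\qquad \dot y=\tfrac12F_xy-\tfrac12u_\varphi. \tag{2}$$

Solve the constraint by $w=r\sin\theta$, $y=r\cos\theta$ and $r^2=F+\ell$. With $\Omega=\sqrt{1+\epsilon^2r^2\sin^2\theta}$,

$$\dot x=r^2\cos^2\theta-\tfrac16DF_D,\qquad \dot\theta=\mu\Omega-\tfrac14F_x\sin2\theta,\qquad \dot D=\tfrac16DF_x. \tag{3}$$

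We take $x$ modulo $2\pi$ and $\theta$ modulo $\pi$. The invariant Liouville measure is $dx\,d\theta\,dV/\Omega$. It is infinite, but finite on each region $V\le V_*$.

Let $\mathcal P$ be the map of $(x,D)$ from one zero of $\varphi$ to the next. By the Poincaré–Cartan invariant, $\mathcal P$ preserves $\oint V\,dx$ on closed curves. Two disjoint essential (non-contractible) simple closed curves enclose a nonzero area $\int dV\,dx$. Hence every essential curve in $D>0$ on which $\mathcal P$ is defined meets its image. This is the *intersection property*.

### B. The return map at infinite volume

Let $\ell>0$. Then (3) is analytic for all real $D$, and is symmetric under $(x,D)\mapsto(x+\pi,-D)$. On the invariant boundary $D=0$, both quantizations have $F=\sin^2x$.

To obtain a globally defined map, replace $F(x,D)$ by $F(x,\xi(D))$. Here $\xi$ is smooth, odd, compactly supported and equal to $D$ for $|D|\le1$. This keeps the symmetry and the Hamiltonian structure. We draw conclusions from the modified system only on orbit segments in $|D|<1$.

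In the modified system, $\theta$ crosses multiples of $\pi/2$ transversally and upward. Suppose it stayed between two of them forever. Then $\varphi$ would be monotone and bounded. Since $\dot y$ and $\ddot y$ are bounded, $y$ and $\dot y$ would tend to zero. By (2), so would $\varphi$, contradicting $y^2+u\ge\ell$. The same argument applies backward in time.

Thus $\mathcal P$ is a smooth diffeomorphism of the whole cylinder. Near $D=0$ it is analytic, the return time is bounded, and $V$ changes by a bounded factor between zeros of $\varphi$.

Write $\mathcal P(x,0)=(f(x),0)$, following $x$ continuously, so that $f(x+\pi)=f(x)+\pi$. The map $f$ is analytic in $(x,\mu,\ell,\epsilon)$. On $D=0$, let $V$ denote any positive solution of $\dot V=-V\sin x\cos x$. It has recollapses at $x\in\pi\mathbb Z$ and bounces midway between them. The rotation number

$$\nu=\lim_{j\to\infty}\frac{f^j(x)-x}{j\pi}$$

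is therefore the mean number of bounces per half oscillation of the field.

Consider a variation $\delta$ of boundary solutions at fixed $\tau$, and set $Q=V(\delta x-y\,\delta\varphi)$. Equation (2) and the varied constraint give

$$\dot Q=\tfrac12V\left(2y\,\delta y+u_\varphi\delta\varphi-F_x\delta x\right)=-\tfrac12Vu_\mu\,\delta\mu. \tag{4}$$

At $\varphi=0$, the quantity $\delta x-y\,\delta\varphi$ is the displacement of the crossing point, including the shift of the crossing time. If $V_0$ and $V_1$ are the volumes at consecutive zeros, it follows that

$$f'(x)=\frac{V_0}{V_1},\qquad \partial_\mu f=-\frac1{2V_1}\int Vu_\mu\,d\tau<0 . \tag{5}$$

In particular,

$$\mathcal P(x,D)=\left(f(x)+O(D),\ f'(x)^{1/3}D+O(D^2)\right). \tag{6}$$

Finally, let $J(E)=\int_{\mathbb R}\sqrt{(E-w(\chi)^2)_+}\,d\chi$. On the boundary, $dx=|y|\,|d\varphi|$ and $\ell\le r^2\le1+\ell$, so

$$J(\ell)/\mu\le f(x)-x\le J(1+\ell)/\mu. \tag{7}$$

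Hence $\nu(\mu)$ is continuous, non-increasing, and takes every positive value.

### C. Conditions for hysteresis and beats

Fix $\ell>0$ and $\epsilon\ge0$. Define two sets of parameters, which are the same for both quantizations:

- $\mathsf H$ is the open set of $\mu$ for which $\nu=p/n$ is rational, in lowest terms, and $(f^n)'\ne1$ at every periodic point.
- $\mathsf B$ is the set of $\mu$ for which $\nu$ is Diophantine.

A solution *beats* if it exists for all time and its volume at the $j$th zero of $\phi$ is $\mathcal V(j\omega)$, for a constant $\omega$ and a smooth positive periodic function $\mathcal V$.

**Theorem 1.** *Let $\Lambda<0$, with either potential and either quantization.*

*(a) If $\mu\in\mathsf H$, there is a volume $V_*$ such that every solution which ever exceeds $V_*$ obeys*

$$V(t)=e^{\sigma|t|/t_0}\,[\Pi(t)+o(1)],\qquad\sigma>0, \tag{8}$$

*in at least one time direction. Liouville-almost every such solution does so in both directions. Here $\Pi$ is positive with period $t_0$, and the limiting pattern has $p$ bounces and $n$ zeros of $\phi$ per period.*

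*(b) If $\mu\in\mathsf B$, every solution has $\sup V<\infty$. The beating solutions that stay above any prescribed volume fill a set of positive measure. In the holonomy quantization, every sufficiently large universe satisfies*

$$V_j=I\,\varrho(x_j)\,[1+o(1)]\qquad(I\to\infty) \tag{9}$$

*at the zeros of $\phi$, uniformly in $j\in\mathbb Z$. Here $\varrho$ is the smooth invariant density of $f$, and $I=V_0/\varrho(x_0)$.*

*(c) Almost every $\mu$ lies in $\mathsf H\cup\mathsf B$. The set $\mathsf B$ has positive measure in every interval on which $\nu$ is not constant.*

*(d) For all but countably many $\ell$, the following holds for $\epsilon=0$ and for all but countably many $\epsilon>0$. The function $\nu(\mu)$ takes every positive rational value on an interval of positive length, and $\mathsf H$ is dense.*

**Theorem 2.** *Let $\Lambda=0$, fix $\epsilon\ge0$, and set $\mathcal I=VJ(F)$. In either quantization there is a volume $V_-$ with the following property. Given $V_+>V_-$ and $\delta>0$, for all sufficiently large $\mu$, every solution starting in $V_-\le V\le V_+$ exists for all time. Its volume is bounded above and away from zero, and $|\mathcal I(t)-\mathcal I(0)|<\delta$. Some of these solutions beat, with irrational rotation number.*

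We use four results from the literature.

**T1** (Herman, Yoccoz [15]). A smooth circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation.

**T2** (Moser's small twist theorem [16]). On a fixed annulus, consider maps with the intersection property of the form

$$(\psi,R)\mapsto\left(\psi+\omega+\varepsilon\alpha(R)+O(\varepsilon^2),\ R+O(\varepsilon^2)\right),\qquad\alpha'\neq0,$$

where the remainder estimates hold in every $C^k$ norm. For all small $\varepsilon>0$ there is a smooth invariant essential curve on which the map is smoothly conjugate to an irrational rotation.

**T3** (Herman's last geometric theorem [17]). Let a smooth diffeomorphism of the cylinder, homotopic to the identity, have the intersection property and a smooth invariant essential curve with Diophantine rotation number. Then every neighborhood of that curve contains a set of positive measure made of smooth invariant essential curves, on which the map is smoothly conjugate to rotations. No twist condition is needed.

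**T4** (Matsumoto [18]). If a smooth circle diffeomorphism $g$ has irrational rotation number, then $\limsup_{z\to0}[\operatorname{rot}(g+z)-\operatorname{rot}(g)]/z\ge1$, on a circle of unit length.

## III. $k=1$ cyclic models with $\Lambda=0$

We prove Theorem 2 by Arnold's method of perpetual adiabatic invariants [19]. For $D>0$ we have $F\ge\gamma^2D^2>0$, so (3) is analytic there. On compact sets and for large $\mu$, we may use $\theta$ as the independent variable. At $r^2=E$,

$$J(E)=\int_0^\pi\frac{E\cos^2\theta}{\Omega}\,d\theta,\qquad J'(E)=\frac12\int_0^\pi\frac{d\theta}{\Omega}.$$

Integrating (3) over a half oscillation therefore gives

$$\mathcal P(x,V)=(x,V)+\mu^{-1}(\partial_V\mathcal I,-\partial_x\mathcal I)+O(\mu^{-2}) \tag{10}$$

in every $C^k$ norm. We need to show that the Hamiltonian flow of $\mathcal I$ has closed orbits with non-constant period.

Since $J'$ is non-increasing, $EJ'\le J$. Critical points of $\mathcal I$ require $F_x=0$. For small $D$, Eq. (1) gives $DF_D<3F$ wherever $F_x=0$. Indeed, $DF_D=2\gamma^2D^2+O(D^4)$ in the holonomy case. In the connection case, $DF_D/F$ equals $2$ at $\sin x=-D$ and is $O(D)$ at $\cos x=0$. Thus $\partial_V\mathcal I=J-\frac13DF_DJ'>0$ at these points, and $\mathcal I$ has no critical points at large $V$.

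In that region $C^{-1}V^{1/3}\le\mathcal I\le CV$, where $C$ denotes positive constants. High level sets of $\mathcal I$ are therefore compact and regular. Each is a single essential curve, because a contractible component, or two essential ones, would enclose an extremum.

On such a curve, $V\ge C^{-1}\mathcal I^3$ at $x=0$, and $V\le C\mathcal I$ at $x=\pi/2$. Since $|F_x|\le2\sqrt F$, the flow of $\mathcal I$ changes $\sqrt V$ at a rate at most $C\sqrt{\mathcal I}$. Its period is thus at least $C^{-1}\mathcal I$. The frequency $\alpha(\mathcal I)$ is analytic and non-constant, so $\alpha'$ has only isolated zeros.

In angle and $\mathcal I$ coordinates, (10) has the form required by T2, with $\varepsilon=1/\mu$. Divide a slightly enlarged range of initial values of $\mathcal I$ into finitely many short intervals. In each, choose a closed subinterval with $\alpha'\neq0$. For large $\mu$, each corresponding annulus contains an invariant curve.

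These curves carry beating solutions, and they trap all orbits between them forever. Between zeros of $\phi$, the change of $\mathcal I$ is $O(1/\mu)$. Taking the intervals short enough proves Theorem 2. ∎

## IV. $k=1$ cyclic models with $\Lambda<0$

### A. Hysteresis

Let $\mu\in\mathsf H$. The map $\mathcal P^{2n}$ has finitely many fixed points on $D=0$. By (6), the eigenvalues at each are $(f^{2n})'$ and its cube root. Each fixed point is therefore a sink or a source. Every other point of the boundary circle converges to a sink.

Around each source choose a small open disc which $\mathcal P^{-2n}$ contracts into itself, reducing $|D|$ by at least a fixed factor. For each sink, take the open set of points whose trajectories converge to it within $|D|<1$. These open sets cover the circle, and hence a strip $|D|<D_1$. Choose $V_*$ so that any solution with $V>V_*$ lies in this strip at its next zero of $\phi$. Such a solution converges to a sink in the future or to a source in the past.

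A sink at $x_*$ corresponds to a hyperbolic attracting periodic orbit of (3). Convergence to this orbit is exponential, with asymptotic phase. Thus $d\ln V/d\tau=-F_x/2$ is periodic up to an exponentially small error. Integration gives (8), and by (5),

$$e^{\sigma}=1/(f^n)'(x_*).$$

In one period $x$ advances by $p\pi$ and $\theta$ by $n\pi$. Sources are treated in the same way, with time reversed.

Next, a solution that is not attracted to a sink eventually stays in $V\le V_*$. Otherwise it would visit the discs at arbitrarily late zeros of $\phi$. Iterating backward from those visits would force $D=0$.

Almost every solution is complete. An incomplete one must reach arbitrarily small volume in finite time. But $|\dot V|\le V(1+D)$, so the Liouville flux through $V=v$ is $O(v^{2/3})$, which vanishes as $v\to0$.

We finish with the classical capture argument. Let $K$ be the set of data of complete solutions whose future lies in $V\le V_*$. It has finite measure, and its forward images are nested subsets of equal measure. Almost every point of $K$ lies in all these images, so its past also lies in $V\le V_*$. Hence solutions which exceed $V_*$ and later stay below it form a null set. The same holds with time reversed. This proves (a). ∎

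### B. Beats

Let $\mu\in\mathsf B$. We first extend the intersection property to the whole cylinder. It holds in $D>0$, and by symmetry in $D<0$.

Suppose an essential curve meets $D=0$ and is disjoint from its image. Then one of its closed sides $W$ satisfies $\mathcal P(W)\subset\operatorname{int}W$. The set $W\cap\{D=0\}$ is nonempty, closed and forward invariant. By T1 all boundary orbits are dense, so this set is the whole circle. The circle equals its own image and so lies in $\operatorname{int}W$, a contradiction.

Now T3 applies to the circle $D=0$. The other invariant curves that it supplies cannot meet this circle, again because boundary orbits are dense. By symmetry, every strip $0<D<D_1$ contains a set of such curves of positive measure. These are the beating solutions.

Fix one of these curves close to $D=0$. A solution with unbounded volume would cross the section between this curve and $D=0$. That crossing point lies between the fixed curve and another invariant curve still closer to $D=0$. The solution is then trapped between the two for all past and future times, a contradiction.

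It remains to prove (9). In the holonomy case $F=\sin^2x+\gamma^2D^2+O(D^4)$ is even in $D$, so $\mathcal P$ is analytic in $(x,D^2)$. Repeating (4) for a variation of the initial value of $D^2$ away from zero gives

$$\dot Q=\left(\tfrac12-\tfrac13\right)\gamma^2V\,\delta(D^2)>0.$$

The first term comes from the constraint and the second from $\dot x$.

Let $\psi(x)$ conjugate $f$ to the rotation by $\omega=\pi\nu$, with $\psi'=\varrho$. Put $Z=D^2\varrho(x)^{2/3}$. Then $\mathcal P$ reads

$$\psi_1=\psi+\omega+A(\psi)Z+O(Z^2),\qquad Z_1=Z+B(\psi)Z^2+O(Z^3),$$

with $A>0$. Since $\nu$ is Diophantine, the equation $\hat A(\psi+\omega)-\hat A(\psi)=\bar A-A(\psi)$ has a smooth periodic solution, where $\bar A$ is the mean of $A$. The same holds for $B$. The coordinates $(\psi+\hat AZ,\ Z+\hat BZ^2)$ replace $A$ and $B$ by their means. The intersection property forces $\bar B=0$.

Set $Z=\varepsilon R$ with $1\le R\le1+\delta$. Because $\bar A>0$, T2 gives an invariant curve in this band for every fixed $\delta>0$ and all small $\varepsilon$. Hence $Z\propto(V/\varrho)^{-2/3}$ is conserved for all time up to a factor $1+o(1)$. This proves (b). ∎

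### C. Typical values of the parameter

By (5) and (7), the equation $f^n(x)=x+p\pi$ has a unique solution

$$\mu=\mu_{p/n}(x;\ell,\epsilon). \tag{11}$$

It is periodic in $x$ and analytic on $\mathbb R\times(0,\infty)\times\mathbb R$. Its range in $x$ is exactly the set where $\nu=p/n$. A periodic point has $(f^n)'=1$ precisely when $\partial_x\mu_{p/n}=0$. A periodic analytic function has finitely many critical values. So all but finitely many $\mu$ with $\nu=p/n$ belong to $\mathsf H$.

For irrational $\nu$ we adapt known arguments for circle maps [18, 20]. By (5), $\partial_\mu f$ is negative and locally bounded away from zero. Comparison with translates of $f$, together with T4, shows that $\nu'(\mu)\ne0$ wherever $\nu$ is irrational and differentiable. A continuous monotone function is differentiable almost everywhere and satisfies $\int_Y|\nu'|\le|\nu(Y)|$ for Borel sets $Y$. The non-Diophantine irrationals form a null set, so their preimage is null.

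For $\mu\in\mathsf B$, apply the conjugacy from T1 to the map at a nearby parameter $\tilde\mu$. The result is within $O(|\tilde\mu-\mu|)$ of the rotation, so $|\nu(\tilde\mu)-\nu(\mu)|\le C_\mu|\tilde\mu-\mu|$. Thus $\nu$ maps null subsets of $\mathsf B$ to null sets. Diophantine numbers have full measure, so $\mathsf B$ cannot be null in an interval where $\nu$ varies. This proves (c). ∎

## V. Chaotic inflation potential

The set where $\nu=p/n$ reduces to a point exactly when $f^n(x)\equiv x+p\pi$ there. We exclude this degeneracy for small $|\Lambda|$. The idea is that an inflationary half oscillation produces a volume gain which the rest of a periodic orbit cannot cancel.

**Proposition.** *Let $\epsilon=0$ and fix $p/n>0$ in lowest terms. For all sufficiently small $\ell$, there is no $\mu$ with $f^n(x)\equiv x+p\pi$.*

*Proof.* Suppose the identity holds along a sequence $\ell\to0$. Constants below depend only on $p$ and $n$. On $D=0$ define

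$$ds=\frac{dx}{r},\qquad d\eta=r\,d\tau,\qquad c=\frac{d\ln r}{ds}=\frac{\sin x\cos x}{r}.$$

Then $|c|\le1$. One cosmic cycle has $s$-length

$$T=\int_0^\pi\frac{dx}{\sqrt{\sin^2x+\ell}}\sim\ln\frac1\ell .$$

For any $\epsilon$, the equations of motion become

$$s_\eta=\cos^2\theta,\quad \varphi_\eta=\cos\theta,\quad \theta_\eta=\frac{\mu\Omega}r-c\sin\theta\cos\theta,\quad (\ln Vr)_\eta=-c\sin^2\theta . \tag{12}$$

Since $\nu=p/n$, every half oscillation has $\Delta s\le(\nu+1)T$.

*Step 1: size of $\mu$.* Suppose $\mu>4\pi n\sqrt\ell$. For $|x|\le\sqrt\ell$, Eq. (3) gives $\dot\theta\ge\mu/2$ and $\dot x\le2\ell$. Then $f^n(0)\le4\pi n\ell/\mu<\sqrt\ell$, which is impossible.

Now set $h_0=\sqrt\ell/\mu$. We have $ds=|\cos\theta|\,|d\varphi|$ and $\cos^2\theta\ge1-\varphi^2/h_0^2$. The field always reaches $|\varphi|=h_0$, so $\Delta s\ge\pi h_0/2$. Therefore

$$\mu=O(\sqrt\ell),\qquad h_0=O(T). \tag{13}$$

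*Step 2: expansion during a descent.* Let the field start from rest at $x=x_*$, with amplitude $h=r(x_*)/\mu$. Let $N(x_*)$ be the change of $\ln Vr$ until $\varphi=0$. With $\zeta=-\cos\theta\in[0,1]$, Eq. (12) gives

$$\varphi_\eta=-\zeta,\qquad \zeta_\eta=(1-\zeta^2)\left(\frac1\varphi+c\zeta\right). \tag{14}$$

Consequently

$$(\varphi c\zeta)_\eta=c(1-\zeta^2)-c\zeta^2+\varphi\zeta\left[c^2(1-\zeta^2)+c_s\zeta^2\right].$$

The product $\varphi c\zeta$ vanishes at both ends of the descent. Integration yields the exact identity

$$N=-\int c\,ds+\int_0^h\varphi\left[c^2(1-\zeta^2)+c_s\zeta^2\right]d\varphi .$$

Put $b=\ell(1+\ell)/r^2$. Then $c^2=1+2\ell-r^2-b$ and $c_s=b-r^2$. Using $r^2=\mu^2\varphi^2+r^2\zeta^2$, the bracket equals

$$1+2\ell-\mu^2\varphi^2-\zeta^2(1+2\ell+r^2)+b(2\zeta^2-1).$$

We have $b\le(1+\ell)\min(1,h_0^2/\varphi^2)$ and $\ln(h/h_0)=O(T)$. By (13), the last term contributes $O(T^3)$. Also $\int c\,ds=O(T)$. Hence, uniformly in $x_*$,

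$$N(x_*)=\mathcal N(h)-S(x_*)+O(T^3), \tag{15}$$

where

$$\mathcal N(h)=\frac{1+2\ell}{2}h^2-\frac{\mu^2}{4}h^4\ge\frac{h^2}4,\qquad 0\le S=\int\varphi\zeta\,(1+2\ell+r^2)\,ds\le ChT .$$

The lower bound on $\mathcal N$ uses $\mu^2h^2\le1+\ell$.

By time reversal, the ascent to $x_*$ is the reverse of the descent from $-x_*$. The change of $\ln Vr$ over the whole half oscillation is thus

$$\mathcal G(x_*)=N(x_*)-N(-x_*)=S(-x_*)-S(x_*)+O(T^3). \tag{16}$$

*Step 3: some half oscillation has large $|\mathcal G|$.* Take $x_*=\pi/4$. During the descent $y^2\ge\sin^2x-\frac12$. Since $|d\varphi|=dx/|y|$, the field moves by $O(1)$ before $x$ reaches $2\pi/3$. On $[\pi/3,2\pi/3]$ we then have $|y|\ge\frac12$ and $\varphi\ge h-O(1)$. Thus $S(\pi/4)\ge C^{-1}/\mu$.

Take instead $x_*=-\pi/4$. While $\varphi\ge\sqrt2h_0$ we have $\sin^2x\ge r^2/2$. So $x$ remains in $[-\pi/4,0)$, and $c\le-\frac12$. By (14), $\zeta$ cannot increase when $\zeta\ge2/\varphi$. Since $\zeta$ starts at zero and $2/\varphi$ increases, $\varphi\zeta\le2$ during this stage. Afterward $\varphi\zeta\le\sqrt2h_0$. Thus $S(-\pi/4)=O(T^2)$.

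By (13) and (16),

$$M:=\max|\mathcal G|\ge C^{-1}\ell^{-1/2}. \tag{17}$$

This grows faster than any power of $T$.

*Step 4: the gain cannot be cancelled.* In the coordinate $s$, Eq. (5) says that $f$ has derivative $e^{-\mathcal G}$. Therefore $\mathcal G$ sums to zero over the $n$ points of every orbit. For $n=1$ this already contradicts (17).

For $n>1$, an orbit attaining $M$ contains two distinct half oscillations with $|\mathcal G|\ge M/n$. By (16) and the bound on $S$, both have amplitude at least $h_1=M/(CT)$.

The turning points with $h\ge h_1$ form one arc modulo $\pi$. On this arc, (15) and (17) give $N\ge h_1^2/8$. At a turning point $Q=V\delta x_*$. Conservation of $Q$ then shows that the map from the turning point to the next zero has derivative $e^{-N}$ in the coordinate $s$. The image of our arc therefore has length at most $Te^{-h_1^2/8}$.

This image contains two distinct points of a periodic orbit. The $n$ gaps of that orbit are permuted cyclically, so $n$ iterates of the image cover the circle. Hence

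$$T\le nT\,e^{nM-h_1^2/8}.$$

It follows that $M=O(T^2)$, contradicting (17). ∎

By the Proposition, for each $p/n$ there is an $x_0$ such that $\partial_x\mu_{p/n}(x_0;\ell,0)$ is not identically zero in $\ell$. This function is analytic on $(0,\infty)$, so its zeros are isolated. Exclude these zeros for all $p/n$. For every remaining $\ell$, each rational value of $\nu$ occupies an interval of positive length.

By Sec. IV C, $\nu$ cannot be constant and irrational on an interval. Every interval of $\mu$ therefore overlaps a rational plateau in a subinterval, and so meets $\mathsf H$. This proves (d) for the quadratic potential.

## VI. Cosh-like potential

### A. Mode locking

Fix $\ell$ outside the countable set just excluded. Each function $\partial_x\mu_{p/n}(x_0;\ell,\epsilon)$ is analytic in $\epsilon\in\mathbb R$ and nonzero at $\epsilon=0$. Its zeros are therefore isolated. Excluding them for all $p/n$ and repeating the last argument completes the proof of Theorem 1. ∎

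### B. Explicit windows of hysteresis

For steep potentials we can locate integer plateaus explicitly. Let $\kappa=\epsilon\mu=q/\sqrt6>1$. On $0\le\theta\le\pi$, Eq. (12) gives

$$\theta_\eta\ge\sin\theta\,(\kappa-c\cos\theta)\ge(\kappa-1)\sin\theta .$$

The amplitude of a half oscillation is $h=\kappa^{-1}\operatorname{arsinh}(\epsilon r(x_*))$. Using $1-|\cos\theta|\le\sin^2\theta$,

$$0\le2h-\Delta s=\int|\cos\theta|\,(1-|\cos\theta|)\,d\eta\le\frac1{\kappa-1}.$$

As $x_*$ varies, $r(x_*)$ covers $[\sqrt\ell,\sqrt{1+\ell}]$. By the intermediate value theorem, some orbit has $\Delta s=pT$, and hence $\nu=p$, whenever

$$\frac2\kappa\operatorname{arsinh}(\epsilon\sqrt\ell)\ \le\ pT\ \le\ \frac2\kappa\operatorname{arsinh}(\epsilon\sqrt{1+\ell})-\frac1{\kappa-1}. \tag{18}$$

The same bound on $\theta_\eta$ limits the growth. In each half oscillation,

$$|\Delta\ln Vr|\le\int_0^\pi\frac{\sin\theta\,d\theta}{\kappa+\cos\theta}=\ln\frac{\kappa+1}{\kappa-1}.$$

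The factor in (8) therefore satisfies

$$e^\sigma\le\left(\frac{q+\sqrt6}{q-\sqrt6}\right)^{n}.$$

Consider the values used in Ref. [4], namely $\gamma=0.2375$, $m=10^{-6}$ and $\Lambda=-0.01$ in Planck units. With vacuum density $\Lambda/8\pi G$ they give $\ell\simeq9.72\times10^{-4}$, $\epsilon\simeq4.52\times10^5$ and $T\simeq9.707$. For $p=1$, condition (18) reads

$$\frac{20.50}{\kappa}\le9.707\le\frac{27.43}{\kappa}-\frac1{\kappa-1}.$$

It holds at $q=5.2$ and $q=6.4$, with margins larger than the rounding errors. By monotonicity, $\nu=1$ throughout $5.2\le q\le6.4$. All but finitely many of these values give unending hysteresis in both closed models. This agrees with the simulations of Ref. [4], which show steady growth at $q=6.0$ and beats at $q=5.0$.

## VII. Conclusions

For $\Lambda<0$ and almost every mass or steepness, one rotation number decides the fate of large closed universes in effective LQC. Hysteresis is mode locking between the oscillations of the field and the cosmic cycles. It gives exponential growth with a periodic step pattern. At Diophantine rotation numbers, invariant curves prevent unbounded growth for every initial condition.

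The rotation number and the growth factors do not depend on the quantization. This accounts for the agreement between the two models observed in Ref. [4].

The sensitivity to the steepness seen there persists at every scale. Under the conditions of Theorem 1(d), the Diophantine parameters have positive measure, yet each is a limit of hysteretic ones. The same holds for the mass in the $\phi^2$ potential. Beats, which were not seen for that potential in Ref. [4], therefore occur in both quantizations for a set of masses of positive measure. Theorem 2 shows that spatial curvature alone can also sustain beats forever.

Our results leave out a null set of $\mu$, and we have not identified the countable exceptional sets in Theorem 1(d). The volume thresholds and the threshold on $\mu$ in Theorem 2 are not explicit, so the theorems do not certify individual numerical trajectories. Whether these structures survive anisotropies or quantum fluctuations remains open.

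## References

[1] N. Kanekar, V. Sahni and Y. Shtanov, Phys. Rev. D **63**, 083520 (2001).

[2] V. Sahni and A. Toporensky, Phys. Rev. D **85**, 123542 (2012), arXiv:1203.0395.

[3] V. Sahni, Y. Shtanov and A. Toporensky, "Arrow of time in dissipationless cosmology," arXiv:1506.01247.

[4] J. L. Dupuy and P. Singh, "Hysteresis and beats in loop quantum cosmology," arXiv:1912.11490.

[5] A. Ashtekar, T. Pawlowski, P. Singh and K. Vandersloot, Phys. Rev. D **75**, 024035 (2007).

[6] A. Corichi and A. Karami, Phys. Rev. D **84**, 044003 (2011).

[7] S. Choudhury and S. Banerjee, "Hysteresis in the sky," arXiv:1506.02260.

[8] L. Gordon, B.-F. Li and P. Singh, "Quantum gravitational onset of Starobinsky inflation in a closed universe," arXiv:2010.04738.

[9] A. Sanyal et al., "Cosmic hysteresis in reconstructed $f(T)$ bounce models," arXiv:2602.15924.

[10] P. Singh, K. Vandersloot and G. V. Vereshchagin, "Non-singular bouncing universes in loop quantum cosmology," arXiv:gr-qc/0606032.

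[11] A. T. Mithani and A. Vilenkin, "Instability of an emergent universe," arXiv:1403.0818.

[12] R. Maier, "Nonlinear resonance in Hořava–Lifshitz bouncing cosmologies," arXiv:1302.0139.

[13] R. de la Llave and N. Petrov, Phys. Rev. E **59**, 6637 (1999), arXiv:physics/9810016.

[14] R. Ortega, "Invariant curves of mappings with averaged small twist," Adv. Nonlinear Stud. **1**, 14 (2001).

[15] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979); J.-C. Yoccoz, Ann. Sci. Éc. Norm. Supér. **17**, 333 (1984).

[16] J. Moser, "On invariant curves of area-preserving mappings of an annulus," Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[17] B. Fayad and R. Krikorian, "Herman's last geometric theorem," Ann. Sci. Éc. Norm. Supér. **42**, 193 (2009).

[18] S. Matsumoto, "Derivatives of rotation number of one parameter families of circle diffeomorphisms," arXiv:1103.2591, Theorem 1.

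[19] V. I. Arnold, Russ. Math. Surveys **18**(6), 85 (1963).

[20] M. R. Herman, Lecture Notes in Math. **597**, 271 (1977); M. Tsujii, Ergodic Theory Dynam. Systems **12**, 359 (1992).
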